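\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1.15in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\def\d{\delta}
\def\e{\varepsilon}
\def\l{\lambda}
\def\om{\omega}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The cover time of a biased random walk on a random regular graph: second order and fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random walk that takes an unvisited edge whenever it can, on the random $r$-regular graph with $n$ vertices. For odd $r\ge3$, its vertex and edge cover times were known up to an error $o(n\log n)$. We determine both expectations up to $o(n)$, show that the two cover times have independent Gumbel fluctuations of order $n$, and prove a law of large numbers for the partial cover times over their whole range. For even $r\ge4$ we find the limit law of the edge cover time.
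\end{abstract}

\section{Introduction}

Fix $r\ge3$, let $G_r$ be a uniformly random simple $r$-regular graph on $n$ vertices, and put $m=rn/2$. The \emph{biased random walk} of \cite{bcf,OS} starts at a uniformly random vertex. At each step it crosses a uniformly chosen unvisited edge at its current vertex or, if there is none, a uniformly chosen edge at that vertex. Let $T_V$ and $T_E$ be the numbers of steps it takes to visit all vertices and all edges. We write $\Prob_G$ and $\E_G$ for probability and expectation on a fixed graph $G$, and set $C_V^b(G)=\E_GT_V$ and $C_E^b(G)=\E_GT_E$. Cooper, Frieze and Johansson \cite{CFJ} for $r=3$, and Johansson \cite{J} for all odd $r$, proved that w.h.p.\footnote{With probability tending to $1$ as $n\to\infty$. Saying that a function of $G_r$ is $o(n)$ w.h.p.\ means that its ratio to $n$ tends to $0$ in probability.}
\[
C_V^b(G_r)\sim\frac1{r-2}\,n\log n,\qquad C_E^b(G_r)\sim\frac r{2(r-2)}\,n\log n .
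\]
We find the next term and the limit law. Let $\gamma$ be Euler's constant.

\begin{theorem}\label{thm:main}
For every odd $r\ge3$ there is a constant $\alpha_r$ such that w.h.p.
\begin{align*}
C_V^b(G_r)&=\frac{n(\log n+\gamma)}{r-2}+\alpha_rn+o(n),\\
C_E^b(G_r)&=\frac{m(\log m+\gamma)}{r-2}+\alpha_rn+o(n).
\end{align*}
Moreover, for all real $x,y$,
\[
\Prob_{G_r}\left(T_V\le\frac{n(\log n+x)}{r-2}+\alpha_rn,\ \ T_E\le\frac{m(\log m+y)}{r-2}+\alpha_rn\right)\longrightarrow e^{-e^{-x}}e^{-e^{-y}}
\]
in probability.
\end{theorem}

For the simple random walk on $G_r$, Cooper and Frieze \cite{CFreg} found the leading term $\frac{r-1}{r-2}n\log n$ of the vertex cover time, and Hartung and Klippel \cite{HK} recently proved Gumbel fluctuations around it. These proofs estimate the probability that a Markov chain avoids a small set. The biased walk is not a Markov chain on the vertices, and during its first $\Theta(n)$ steps it interacts strongly with its own trace. This period determines $\alpha_r$. We define $\alpha_r$ as a limit and have no closed form for it. It is the same in both formulas, so $C_E^b(G_r)-C_V^b(G_r)$ is explicit up to $o(n)$.

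Theorem \ref{thm:main} rests on a result about partial cover times. Let $T_V(s)$ and $T_E(t)$ be the numbers of steps needed to visit $s$ vertices and $t$ edges.

\begin{theorem}\label{thm:partial}
For every odd $r\ge3$ there is a continuous, strictly decreasing function $f$ on $(0,1]$ with $f(1)=0$ and
\[
f(\d)=\frac r{2(r-2)}\log\frac1\d+\alpha_r+o(1)\qquad(\d\to0)
\]
such that the following holds. If $m-t\to\infty$ and $n-s\to\infty$, then w.h.p.
\[
\E_{G_r}\bigl|T_E(t)-nf(1-t/m)\bigr|=o(n),\qquad \E_{G_r}\bigl|T_V(s)-nf\bigl((1-s/n)^{2/r}\bigr)\bigr|=o(n).
\]
\end{theorem}

The corresponding estimates in \cite{CFJ,J} concern the last $o(n)$ vertices and edges, and have error $o(n\log n)$.

For even $r$ the vertex cover time is asymptotic to $rn/2$ \cite{CFNet}. For the edge cover time, the known bounds are $rn/2$ from below and $O(\om n)$, for any $\om\to\infty$, from above; see \cite{bcf} and the discussion in \cite{CFNet}. Our tools give its limit law as well.

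\begin{theorem}\label{thm:even}
Let $r\ge4$ be even, let $x>0$, and put $q=\exp\{-\frac{(r-2)^2}{r(r-1)}x\}$. The probability, over both $G_r$ and the walk, that $T_E\le(r/2+x)n$ tends to $\sqrt{1-q}\;e^{q/2+q^2/4}$.
\end{theorem}

\section{Proof outline}\label{sec:outline}

We use the configuration model \cite{bollobas}. Every vertex carries $r$ ordered \emph{points}, and $v(x)$ is the vertex of the point $x$. A uniformly random pairing of the $rn$ points defines a multigraph $G$. Following \cite{CFJ,J}, we expose the pairing along the walk and use the number of visited edges as a clock.

For $0\le t<m$, \emph{state $t$} is the situation just before the walk crosses its $(t+1)$th new edge. It consists of the partial pairing $H_t$ formed by the visited edges, which we also view as a graph on all $n$ vertices, and the \emph{head} $a_t$, the unpaired point through which the walk is about to leave. The other unpaired points are \emph{free}. We write
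\[
F_t=rn-2t-1,\qquad \d_t=1-t/m,\qquad \rho=\frac r{r-2},
\]
so that $F_t$ is the number of free points. Let $S_t$ be the set of vertices with an unpaired point. Given state $t$, the pairing of the unpaired points is uniform.

To reach the next state, pair the head with a uniformly random free point $b$ and move to $v(b)$. Then run a simple random walk, possibly for zero steps, until it stands at a vertex with an unpaired point. Choose the new head uniformly among the unpaired points there. If no such vertex can be reached and $t+1<m$, then $G$ is disconnected and the exploration \emph{halts}.

Let $u_t$ be the vertex reached by the $t$th new edge, let $x_t=v(a_t)$, and let $D_t$ be the length of the simple random walk from $u_t$ to $x_t$, with $D_0=0$. Then
\[
T_E(t+1)=T_E(t)+1+D_t .
\]

There are three phases. While $\d_t$ is bounded below, we approximate the exploration by a local algorithm and deduce that $T_E(t)/n$ converges. When $\d_t$ is small, most unvisited edges are far apart and $D_t$ is about $\rho n/(2(m-t))$ on average. This is the mechanism identified in \cite{CFJ,J}. We prove it by a different argument, with total error $o(n)$. Finally, the last few vertices and edges are found after independent exponential times.

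Sections \ref{sec:Gr} and \ref{sec:srw} concern the random graph and simple random walks. Section \ref{sec:unvisited} describes the unvisited edges, and Section \ref{sec:cover} proves Theorems \ref{thm:main} and \ref{thm:partial}. Two proofs are postponed to Sections \ref{sec:sizes} and \ref{sec:early}. Section \ref{sec:even} treats even degrees. In Sections \ref{sec:unvisited}--\ref{sec:early}, $r$ is odd. Throughout, $C$ and $c$ are positive constants that depend on $r$ and may change from line to line.

\section{Properties of $G_r$}\label{sec:Gr}

Put $\l=0.99$, and let $\e_0>0$ be a small constant. An $r$-regular graph is \emph{good} if it is simple and $3$-edge-connected, all nontrivial eigenvalues of its transition matrix have modulus at most $\l$, and every set $U$ of at most $\e_0n$ vertices spans at most $5|U|/4$ edges.

\begin{lemma}\label{lem:Gr}
\begin{enumerate}[(i)]
\item $G$ is simple with probability at least $c$, and conditioned on this it has the law of $G_r$.
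\item W.h.p.\ $G_r$ is good.
\item For all $\om\ge1$, the expected number of vertices whose ball of radius $\om$ in $G$ is not a tree is at most $C^\om$.
\end{enumerate}
\end{lemma}

For (i) and the connectivity in (ii), see \cite{Wormald}. The eigenvalue bound is Friedman's theorem \cite{Friedman}, and the bound for small sets is in \cite[Theorem 4.16]{HLW}. For (iii) we may assume $r^{2\om+4}\le n$. Exposing a ball then takes at most $r^{\om+1}$ pairings, each of which closes a cycle with probability $O(r^{\om+1}/n)$.

We write $\Prob^*,\E^*$ for the configuration model together with the walk, and $\Prob,\E$ for the same model conditioned on $G$ being good. Thus $\Prob\le C\,\Prob^*$, and it suffices to prove the theorems under $\Prob$. A state is \emph{extendable} if its partial pairing can be completed to a good graph. If a state is extendable, so are all earlier ones. Under $\Prob$, every state is extendable.

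A free point stops being free when it is chosen as $b$, if not sooner. Hence, for $j\le3$ given free points in state $t'\le t$,
\begin{equation}\label{eq:survive}
\Prob^*(\text{all $j$ are free in state }t\mid\text{state }t')\le\prod_{i=t'}^{t-1}\Bigl(1-\frac j{F_i}\Bigr)_+\le C\Bigl(\frac{F_t}{F_{t'}}\Bigr)^{j/2}.
\end{equation}

\section{Simple random walks}\label{sec:srw}

In this section $G$ is a fixed good graph, $P$ is its transition matrix, and $\tau_S$ is the hitting time of $S$ by a simple random walk $(X_k)$. For a set $S$ of size $s\ge1$,
\begin{equation}\label{eq:l2}
\sum_x\bigl(P^k(x,S)-s/n\bigr)^2\le\l^{2k}s .
\end{equation}
Define $g_S(x)=\sum_{k\ge0}(P^k(x,S)-s/n)$. The next lemma collects standard consequences of the eigenvalue gap; compare \cite[Chapters 2 and 3]{AF}.

\begin{lemma}\label{lem:hit}
For every vertex $u$:
\begin{enumerate}[(i)]
\item $\E_u\tau_S=\frac ns\,\E_u[g_S(X_{\tau_S})-g_S(u)]$;
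\item $|g_S(u)|\le C\log(2s)$ and $\E_u\tau_S^2\le C(n/s)^2\log^2(2s)$.
\end{enumerate}
Also, \textup{(iii)} $\sum_u\E_u\tau_S^2\le Cn(n/s)^2$.
\end{lemma}

\begin{proof}
Off $S$ we have $Pg_S-g_S=s/n$, so optional stopping gives (i). By \eqref{eq:l2}, $|g_S|\le\sum_k\min(1,\l^k\sqrt s)\le C\log(2s)$. The rest of (ii) follows from (i) and the bound $\E_u\tau_S^2\le2(\max_v\E_v\tau_S)^2$, which comes from the Markov property.

If $h$ vanishes on $S$, its projection on the constants has squared norm at most $(1-s/n)\|h\|^2$. So $|\langle h,Ph\rangle|\le(1-(1-\l)s/n)\|h\|^2$. Hence $\sum_u\Prob_u(\tau_S>k)\le n(1-(1-\l)s/n)^k$, which gives (iii).
\end{proof}

The following inequality is deterministic. It therefore applies to sets and vertices produced by the biased walk, however they depend on each other.

\begin{lemma}\label{lem:nested}
Let $B_1\supseteq\dots\supseteq B_N$ be vertex sets with $|B_1|\le s$ and $N\le s$. Let $z_1,\dots,z_N$ be vertices, none occurring more than $r$ times. Then for all $k\ge0$,
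\[
\sum_{i=1}^N\bigl|P^k(z_i,B_i)-|B_i|/n\bigr|\le Cs\l^{k/2}.
\]
\end{lemma}

\begin{proof}
Order $B_1$ so that each $B_i$ is an initial segment. Let $q=\lceil\l^{-k}\rceil$, and for $0\le j\le q$ let $I_j$ be the initial segment of size $\lfloor j|B_1|/q\rfloor$. Each $B_i$ equals some $I_j$, or lies between two consecutive ones whose sizes differ by at most $2|B_1|/q$. By monotonicity, the $i$th term is at most $h(z_i)+2/q$, where $h(z)=\max_j|P^k(z,I_j)-|I_j|/n|$. By \eqref{eq:l2}, $\sum_zh(z)^2\le q\l^{2k}s\le2\l^ks$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

Put $\Lambda=\lceil\log^2n\rceil$. The next lemma shows that a limited number of biased steps does not affect the hitting time of a distant set.

\begin{lemma}\label{lem:exp}
Let $A,B$ be disjoint vertex sets, with $|A|\ge1$ fixed and $|B|\le n/\log^3n$. Suppose that for some constant $\rho'>0$ and all $a\in A$,
\[
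\sum_{k\le\Lambda}P^k(a,A)=\rho'+o(1),\qquad\sum_{k\le\Lambda}P^k(a,B)=o(1).
\]
Consider a walk that starts in $B$. Until it hits $A$, it decides before each step, using its past, whether to make a simple random walk step or an exceptional step. Exceptional steps use distinct edges with both ends in $B$. Then the hitting time of $A$, divided by $n$, converges in law to an exponential variable of rate $|A|/\rho'$.
\end{lemma}

\begin{proof}
Fix $\beta>0$. Put $z=e^{-\beta/n}$, $\phi(x)=\sum_kz^kP^k(x,A)$ and $\phi_0=|A|/(n(1-z))=|A|/\beta+o(1)$. Then
\[
\phi(x)-\phi_0=\sum_{k\ge0}z^k\bigl(P^k(x,A)-|A|/n\bigr),
\]
and by \eqref{eq:l2} the terms with $k>\Lambda$ contribute $o(1/n)$. So $\phi=\phi_0+\rho'+o(1)$ on $A$. By the symmetry of $P$,
\[
\sum_{x\in B}|\phi(x)-\phi_0|\le\sum_{a\in A}\sum_{k\le\Lambda}P^k(a,B)+\frac{|A||B|(\Lambda+1)}n+o(1)=o(1).
\]
Consider $z^N\phi(X)$, where $X$ is the current vertex and $N$ is the number of simple steps so far. Since $\phi=zP\phi$ off $A$, a simple step preserves its conditional mean. All exceptional steps together change it by at most $r\sum_{x\in B}|\phi(x)-\phi_0|=o(1)$. Stopping at $A$ gives
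\[
(|A|/\beta+\rho')\,\E e^{-\beta N/n}=|A|/\beta+o(1).
\]
This is the required limit of Laplace transforms, and there are only $o(n)$ exceptional steps.
\end{proof}

On the infinite $r$-regular tree, the expected number of visits to a vertex at distance $d$ from the start is $\frac{r-1}{r-2}(r-1)^{-d}$. The $k$-step transition probabilities are at most $(2\sqrt{r-1}/r)^k\le\l^k$. Let $A$ be the two ends of an edge, or the $r$ neighbours of a vertex. In both cases these facts give
\begin{equation}\label{eq:tree}
\sum_{k\le\om}P^k_{\rm tree}(a,A)=\rho+O(\l^\om)\qquad(a\in A).
\end{equation}

\section{The unvisited edges}\label{sec:unvisited}

\subsection{Set sizes}

A free point $x$ is \emph{$\om$-clean} in state $t$ if the ball of radius $\om$ around $v(x)$ in $H_t$ is a tree containing no other unpaired point. Let $U_t(\om)$ be the number of free points that are not $\om$-clean. Let $V_t$ be the number of unvisited vertices.

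\begin{lemma}\label{lem:sizes}
\begin{enumerate}[(i)]
\item For all $t<m$ and $\om\ge1$, we have $\E U_t(\om)\le C^\om F_t\d_t^{\,c}$.
\item Fix $\e>0$. If $n$ is large, $t\le m-n^{1/4}$ and $\nu=n\d_t^{r/2}$, then $\E V_t\le C\nu$ and $\Prob(|V_t-\nu|>\e\nu)\le C/(\e^2\nu)$.
\end{enumerate}
\end{lemma}

The proof is in Section \ref{sec:sizes}.

\subsection{Set structure}

Here $\om=\lceil\sqrt{\log n}\rceil$. A component $\Gamma$ of the graph of unvisited edges in state $t$ is \emph{remote} if
\begin{itemize}
\item it is a single edge or a star with $r$ leaves, and does not contain the head;
\item its $\om$-neighbourhood in $G$ is a tree;
\item $\sum_{k\le\Lambda}P^k(a,S_t\setminus\Gamma)\le1/\log n$ for every leaf $a$ of $\Gamma$.
\end{itemize}
For a constant integer $K\ge1$ define
\begin{equation}\label{eq:times}
t_V=\min\{t:n\d_t^{r/2}\le K\},\qquad t_E=m-K-1 .
\end{equation}

\begin{lemma}\label{lem:remote}
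W.h.p.\ every unvisited vertex in state $t_V$ is the centre of a remote star, and the $K$ unvisited edges in state $t_E$ that do not contain the head are remote components.
\end{lemma}

\begin{proof}
Let $t\in\{t_V,t_E\}$ and $S=S_t$, so $\d_t=O(n^{-2/r})$. For a free point $x$, let $q(x)$ be the sum of $r^{-k}$ over all walks in $H_t$ of length $k\le\Lambda$ from $v(x)$ to $S\setminus\{v(x)\}$ with no interior vertex in $S$. Call $x$ \emph{quiet} if it is $(2\om+1)$-clean and $q(x)\le\log^{-6}n$. This depends only on the state.

For a $(2\om+1)$-clean point, all these walks are longer than $\om$. Using any good completion, the sum of $q(x)$ over such points is therefore at most
\[
\sum_{\om<k\le\Lambda}\sum_{u\in S}P^k(u,S)\le|S|\bigl(C\l^\om+\Lambda|S|/n\bigr)=o(F_t\log^{-6}n).
\]
With Lemma \ref{lem:sizes}(i), the expected number of free points that are not quiet is $o(F_t)$.

In state $t_E$ we have $F_t=2K+1$, so w.h.p.\ all free points are quiet. In state $t_V$ we have $\E V_t=O(1)$. Under $\Prob^*$, given the state, each point of an unvisited vertex has a uniformly random partner. So w.h.p.\ all these partners are quiet.

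In both cases we obtain an edge or a star $\Gamma$ whose leaves carry quiet points. By cleanness, its $\om$-neighbourhood is a tree. A simple random walk from $\Gamma$ that first reaches $S\setminus\Gamma$ within $\Lambda$ steps follows, after its last visit to $\Gamma$, a walk counted by some $q(x)$. This has probability at most $r\Lambda\log^{-6}n$. Multiplying by $\Lambda+1$ gives the last condition.
\end{proof}

\section{Calculating the cover time}\label{sec:cover}

Given a good $G$ and the walk up to $u_t$, the variable $D_t$ is the hitting time of $S_t$ from $u_t$. Also $2(m-t)/r\le|S_t|\le2(m-t)$. Lemma \ref{lem:hit}(ii) gives
\begin{equation}\label{eq:D2}
\bigl(\E D_t^2\bigr)^{1/2}\le Cn\,\frac{\log(2(m-t))}{m-t}.
\end{equation}
The quantity $\E_u\tau_S^2$ vanishes for $u\in S$ and increases as $S$ shrinks. Each vertex $u$ satisfies $u=u_t\notin S_t$ for at most one $t$. So, along every trajectory, $\sum_{i\le t}\E_{u_i}\tau_{S_i}^2\le\sum_u\E_u\tau_{S_t}^2$. Lemma \ref{lem:hit}(iii) gives
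\begin{equation}\label{eq:sumD2}
\E\sum_{i\le t}(1+D_i)^2\le Cn/\d_t^2 .
\end{equation}

The following three lemmas describe the three phases.

\begin{lemma}\label{lem:one}
For each $\d\in(0,1]$ there is a constant $f(\d)$ such that $T_E(\lfloor(1-\d)m\rfloor)/n\to f(\d)$ in probability.
\end{lemma}

\begin{lemma}\label{lem:two}
There is a function $\e(K)$, tending to $0$ as $K\to\infty$, such that
\[
\E\max\Bigl|T_E(t)-T_E(t')-\frac\rho2\,n\log\frac{\d_{t'}}{\d_t}\Bigr|\le\e(K)\,n,
\]
where the maximum is over $K/m\le\d_t\le\d_{t'}\le1/K$.
\end{lemma}

\begin{lemma}\label{lem:three}
Fix $k\ge1$ and $j\in\{2,r\}$. Suppose that $G$ is good, $|S_t|\le n/\log^3n$, and $k$ remote components with $j$ leaves each are given in state $t$. Condition on $G$ and the walk so far. The further time needed to enter all $k$ components, multiplied by $j/(\rho n)$, converges in law to the maximum of $k$ independent standard exponential variables. The convergence is uniform over the conditioning.
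\end{lemma}

Lemma \ref{lem:one} is proved in Section \ref{sec:early}, and the other two at the end of this section.

\begin{proof}[Proof of Theorem \ref{thm:partial}]
By \eqref{eq:sumD2} and Cauchy--Schwarz, $\E(T_E(t)-T_E(t'))^2\le Cn(t-t')/\d_t^2$ for $t'\le t$. Hence $f$ is continuous. By this bound and monotonicity, the error in Lemma \ref{lem:one}, maximized over a compact subset of $(0,1]$, tends to $0$ in $L^1$. Clearly $f(1)=0$, and $f$ is strictly decreasing because every new edge costs a step.

Letting $n\to\infty$ in Lemma \ref{lem:two} shows that $f(\d)-\frac\rho2\log\frac1\d$ satisfies the Cauchy criterion as $\d\to0$. We define $\alpha_r$ to be its limit. Using Lemma \ref{lem:one} for $\d_t\ge1/K$ and Lemma \ref{lem:two} afterwards, we get
\begin{equation}\label{eq:unif}
\lim_{K\to\infty}\ \limsup_{n\to\infty}\ \E\max_{t\le m-K}\bigl|T_E(t)/n-f(\d_t)\bigr|=0 .
\end{equation}
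The statement for edges follows by Markov's inequality.

For vertices, take any $s\le n$ and put $k=n-s$. Let $t(s)$ be the first $t$ with $V_t=k$, so that $T_V(s)=T_E(t(s))$. Put
\[
Q=\frac{n\d_{t(s)}^{r/2}}{k+1},\qquad Z=\frac{T_V(s)}n-f\Bigl(\Bigl(\frac{k+1}n\Bigr)^{2/r}\Bigr),\qquad t_*=\lfloor m-n^{1/4}\rfloor .
\]
By Lemma \ref{lem:sizes}(ii), $\Prob(t(s)>t_*)\le\E V_{t_*}=O(n^{-1/8})$. By \eqref{eq:D2}, $\E Z^2=O(\log^4n)$. So the event $t(s)>t_*$ contributes $o(1)$ to $\E|Z|$.

Off this event, \eqref{eq:unif} shows that $Z$ differs by $o(1)$ in $L^1$ from $f(\d_{t(s)})-f(((k+1)/n)^{2/r})$. The latter is $O(1+|\log Q|)$. Apply the two bounds of Lemma \ref{lem:sizes}(ii) at the times when $\nu$ passes $x(k+1)$ and $(k+1)/x$. They give
\[
\Prob(Q>x)+\Prob(Q<1/x,\ t(s)\le t_*)\le C/x\qquad(x\ge1).
\]
Thus, for every choice of $s$,
\begin{equation}\label{eq:UI}
Z\text{ is the sum of a term tending to $0$ in $L^1$ and a term bounded in $L^2$.}
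\end{equation}
If $k\to\infty$, Lemma \ref{lem:sizes}(ii) also gives $Q\to1$ in probability. Since $f$ is uniformly continuous as a function of $\log\d$, we obtain $\E|Z|\to0$, and we may replace $k+1$ by $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $K$, and let $T'$ and $T''$ be the numbers of steps taken before states $t_V$ and $t_E$ of \eqref{eq:times}. By \eqref{eq:unif},
\begin{equation}\label{eq:TT}
\frac{T'}n=\frac{\log(n/K)}{r-2}+\alpha_r+R',\qquad\frac{T''}n=\frac\rho2\log\frac mK+\alpha_r+R'',
\end{equation}
where $\limsup_n\E(|R'|+|R''|)\to0$ as $K\to\infty$. By Lemma \ref{lem:sizes}(ii), $V_{t_V}/K\to1$ in probability as $n\to\infty$ and then $K\to\infty$.

A walk that enters a remote component does so at a leaf. In the next step it crosses the edge, or visits the centre of the star. We may therefore apply Lemmas \ref{lem:remote} and \ref{lem:three}, conditionally on $G$ and the past.
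\begin{itemize}
\item Given the walk up to $T'$, the variable $(r-2)(T_V-T')/n$ is asymptotically the maximum of $V_{t_V}$ independent standard exponentials.
\item Given the walk up to $T''$, the variable $2(T_E-T'')/(\rho n)$ is asymptotically the maximum of $K$ independent standard exponentials.
\end{itemize}
W.h.p.\ $T_V\le T''$, since $\E V_{t_*}\to0$. So the two maxima are asymptotically independent given $G$. The maximum of $k$ standard exponentials, minus $\log k$, tends in law to the Gumbel distribution $e^{-e^{-x}}$. Let $K\to\infty$ in \eqref{eq:TT} and note that $\rho n/2=m/(r-2)$. This proves the limit law.

The Gumbel distribution has mean $\gamma$. To obtain the expectations by truncation, it suffices that each of the two normalized cover times $Y$ satisfies
\[
\lim_{B\to\infty}\limsup_{n\to\infty}\E\bigl[|Y|;\,|Y|>B\bigr]=0 .
\]
For $T_V$ this is \eqref{eq:UI} with $s=n$. For $T_E$ it follows from \eqref{eq:TT}, because $(T_E-T'')/n$ is bounded in $L^2$ for each fixed $K$ by \eqref{eq:D2}.
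\end{proof}

\subsection{Phase two: Proof of Lemma \ref{lem:two}}

Write $s_i=|S_i|$ and $g_i=g_{S_i}$. By Lemma \ref{lem:hit}, for each good $G$ the variables
\[
N_i=D_i-\frac n{s_i}\bigl(g_i(x_i)-g_i(u_i)\bigr)
\]
are martingale differences with $\E_GN_i^2\le Cn^2\log^2(2(m-i))/(m-i)^2$. By Doob's inequality, their largest partial sum in absolute value, over $i\le m-K$, has mean $O(nK^{-1/2}\log K)$. The new edges account for at most $m/K$ steps. Also
\[
\sum_{i=t'}^{t-1}\frac{\rho n}{2(m-i)}=\frac\rho2\,n\log\frac{\d_{t'}}{\d_t}+O(n/K).
\]
It remains to bound the expected sum, over $K/m\le\d_i\le1/K$, of
\[
e_i=\Bigl|\frac n{s_i}\bigl(g_i(x_i)-g_i(u_i)\bigr)-\frac{\rho n}{2(m-i)}\Bigr| .
\]

Cover this range by consecutive blocks $t_0<i\le t_0+\lceil\ell/2\rceil$, where $\ell=m-t_0$. For one block, put
\[
\mu=\min(\ell,m/\ell)\ge K/2,\qquad\om=\lceil\sqrt{\log\mu}\rceil,\qquad U=U_{t_0}(2\om+1).
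\]
Within the block, $c\ell\le s_i\le2\ell$. All $u_i$ and $x_i$ lie in $S_{t_0}$, and no vertex occurs more than $r$ times in either sequence.

Call an edge that is unvisited in state $t_0$ \emph{clean} if both its points are $(2\om+1)$-clean in that state. At most $U+1$ of these edges are not clean. The $\om$-neighbourhood in $G$ of a clean edge is a tree, and contains no vertex of $S_{t_0}$ except the two ends. If $x_i$ lies on a clean edge, that edge is still unvisited in state $i$. If $u_i$ lies on a clean edge, that edge has just been crossed. So \eqref{eq:tree} shows that, for all but $C(U+1)$ indices $i$ in the block,
\[
\sum_{k\le\om}P^k(x_i,S_i)=\rho+O(\l^\om),\qquad\sum_{k\le\om}P^k(u_i,S_i)=0 .
\]
For the other indices, both sums are at most $\om+1$. By Lemma \ref{lem:nested}, the terms with $k>\om$ in $g_i(x_i)$ and $g_i(u_i)$ contribute $O(\ell\l^{\om/2})$ over the whole block. Finally, $0\le2(m-i)-s_i\le2(U+1)$. Together with Lemma \ref{lem:sizes}(i), these bounds give
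\[
\E\sum_{i\in\text{block}}e_i\le\frac{Cn}\ell\bigl(\om\,\E(U+1)+\ell\l^{\om/2}\bigr)\le Cn\bigl(\om C^\om\mu^{-c}+\om/\mu+\l^{\om/2}\bigr)\le Cn\,e^{-c\sqrt{\log\mu}} .
\]
Each interval $[2^j,2^{j+1})$ contains $\mu$ for only $O(1)$ blocks. Since $\sum_je^{-c\sqrt j}<\infty$ and $\mu\ge K/2$, the lemma follows.\qed

\subsection{Phase three: Proof of Lemma \ref{lem:three}}

Suppose that $i\ge1$ of the components have not been entered, and that the walk is in state $t$ or has just entered one of the others. Let $A$ be the set of leaves of these $i$ components. Let $B$ be $S_t$ with all their vertices removed. The walk is in $B$, and until it hits $A$ every new edge that it crosses has both ends in $B$.

Remoteness, \eqref{eq:tree} and \eqref{eq:l2} give the hypotheses of Lemma \ref{lem:exp} with $\rho'=\rho$. So the time to enter the next component, multiplied by $j/(\rho n)$, is asymptotically exponential of rate $i$, uniformly over the past. A sum of independent exponentials of rates $k,k-1,\dots,1$ has the law of the maximum of $k$ standard exponentials.\qed

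\section{Set sizes}\label{sec:sizes}

\begin{proof}[Proof of Lemma \ref{lem:sizes}(ii)]
Under $\Prob^*$, the count $V_t$ drops by one with probability $rV_t/F_t$, and otherwise stays the same. Let $\pi_t=\prod_{i<t}(1-r/F_i)$. Uniformly in the stated range, $\pi_t=(1+o(1))\d_t^{r/2}$. The process $V_t/\pi_t$, stopped if the exploration halts, is a martingale starting at $n-1$. Its variance is at most
\[
\sum_{i<t}\frac{rn\pi_i}{F_i\pi_{i+1}^2}\le2n\sum_{i<t}\Bigl(\frac1{\pi_{i+1}}-\frac1{\pi_i}\Bigr)\le\frac{2n}{\pi_t}.
\]
Apply Chebyshev's inequality and $\Prob\le C\,\Prob^*$.
\end{proof}

We turn to part (i). By \eqref{eq:survive}, a given pair of free points survives with probability $O(\d_t)$, which is the order of the fraction of free points. We need to gain a power of $\d_t$ for pairs that are close together. The gain comes from the chance that one of the two points becomes the head.

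\subsection{A conductance bound}

Fix an extendable state and drop the index $t$. For $u,v\in S$, let $\kappa(u,v)$ be the sum of $r^{-k}$ over all walks in $H$ of length $k\ge1$ from $u$ to $v$ with no interior vertex in $S$. This kernel is symmetric and its row sums are at most $1$. We extend it additively to sets. Let $X$ be the set of vertices that have exactly one unpaired point, this point being free. If $u\in X$, and $v\ne u$ has a free point, then given the state,
\begin{equation}\label{eq:flow}
\Prob^*\bigl(v(b)=u\text{ and the next head is at }v\bigr)\ge\kappa(u,v)/F .
\end{equation}

\begin{lemma}\label{lem:conduct}
There is $\e_1>0$ with the following property. Let $G$ be a good completion of $H$, and let $R$ be a set of edges of $G\setminus H$. Suppose either that $|R|\le2$, or that $r\ge5$, $|R|\le\e_1n$ and $R$ has maximum degree at most $2$. If $A\subseteq S$, and $e$ edges of $G\setminus(H\cup R)$ join $A$ to $S\setminus A$, then
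\[
\kappa(A,S\setminus A)\ge c\min(|A|,|S\setminus A|)-e .
\]
\end{lemma}

\begin{proof}
We first check that every $U$ with $|U|\le n/2$ has at least $c|U|$ boundary edges in $G-R$. The eigenvalue bound gives this in $G$. If $|R|\le2$, at least a third of the boundary remains, by $3$-edge-connectivity. In the second case, a set with $|U|\le\e_0n$ keeps at least $(r-\frac52-2)|U|\ge|U|/2$ boundary edges. Larger sets keep half their boundary if $\e_1$ is small.

Let $h(z)$ be the probability that a simple random walk on $G$ from $z$ first meets $S$ in $A$. Then
\[
\frac1r\sum_{xy\in G}(h(x)-h(y))^2=\langle h,(I-P)h\rangle=\sum_{u\in A}(1-Ph(u)).
\]
Edges outside $H$ have both ends in $S$. They contribute equally to the two outer expressions, namely $1/r$ for each edge from $A$ to $S\setminus A$. Removing them leaves $\frac1r\sum_{xy\in H}(h(x)-h(y))^2=\kappa(A,S\setminus A)$. Let $\bar h$ be the mean of $h$. Cheeger's inequality (see \cite{HLW}) in $G-R$ gives
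\[
\kappa(A,S\setminus A)+\frac er=\frac1r\sum_{xy\in G-R}(h(x)-h(y))^2\ge c\sum_z(h(z)-\bar h)^2\ge\frac c4\min(|A|,|S\setminus A|).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:sizes}(i)}

We work under $\Prob^*$. The counts $Y,N,\Psi,U$ below are set to zero in a state that is not reached or not extendable. This preserves upper bounds on their one-step expectations.

We use the following fact about recurrences. Suppose that $0\le y_t\le Cn$, and that for all $t$ with $\d_t$ below some positive constant,
\begin{equation}\label{eq:rec}
y_{t+1}\le\Bigl(1-\frac{2+c_1}{F_t}\Bigr)y_t+\frac{C(n\d_t^{1+c_2}+1)}{F_t},\qquad0<c_1\le1 .
\end{equation}
Then $y_t=O(n\d_t^{1+c_3}+1)$ for any fixed $0<c_3<\min(c_1/2,c_2)$. This follows by induction, since $\d_{t+1}^{1+c_3}\ge(1-2(1+c_3)/F_t)\d_t^{1+c_3}$.

Let $Y_t$ be the number of vertices with at least three free points. By \eqref{eq:survive},
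\begin{equation}\label{eq:Y}
\E^*Y_t\le Cn\d_t^{3/2}.
\end{equation}

\paragraph{Odd vertices.}
Let $O_t$ be the number of vertices with an odd number of free points. Since $r$ is odd, $O_0=n-1$. If $v(b)$ has at least two free points, the next head is also at $v(b)$ and $O_t$ does not change. The other case has probability at most $O_t/F_t$, and then $O_t$ drops by at most $2$.

So the integer $(O_t+1)/2$ drops by at most $1$, and does so with probability at most $\frac{(O_t+1)/2}{m-t}$. It therefore dominates the number of marked items left after $t$ draws without replacement from $m$ items, of which $n/2$ are marked. That number has mean $(m-t)/r$ and variance at most its mean. Hence
\begin{equation}\label{eq:odd}
\Prob^*\bigl(\text{state $t$ is reached and }O_t<F_t/(4r)\bigr)\le C/F_t .
\end{equation}

\paragraph{Pairs at one vertex.}
Let $N_t$ be the number of unordered pairs of free points with a common vertex. We claim that
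\begin{equation}\label{eq:N}
\E^*N_t\le C(n\d_t^{1+c}+1).
\end{equation}
If $r=3$, only the starting vertex can have exactly two free points. Then $N_t\le3Y_t+1$, and \eqref{eq:Y} suffices.

Let $r\ge5$ and let $\d_t$ be small. Let $A$ be the set of vertices with exactly two unpaired points, both free. Then $N\le|A|+C(Y+1)$ and $|S\setminus(A\cup X)|\le Y+1$. If $O\ge F/(4r)$, then $|S\setminus A|\ge O\ge|A|/(2r)$. In a good completion, let $R$ consist of the unvisited edges whose ends both have at most two unpaired points. Lemma \ref{lem:conduct} applies with $e\le r(Y+1)$. It gives
\[
\kappa(A,X)\ge\kappa(A,S\setminus A)-(Y+1)\ge cN-C(Y+1).
\]
No pair is ever created. The choice of $b$ destroys $2N/F$ pairs on average. By \eqref{eq:flow}, the choice of the next head destroys at least $\kappa(A,X)/F$ further pairs on average. Also $N\le CF$. Using \eqref{eq:Y} and \eqref{eq:odd}, we find that $\E^*N_t$ satisfies \eqref{eq:rec}. This proves \eqref{eq:N}.

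\paragraph{Nearby pairs.}
A \emph{link} is an unordered pair of distinct free points, together with a path in $H$ between their vertices. If the path has length $k\ge0$, the link has weight $\eta^k$, where $\eta\le1/(2r)$ is a small constant. Let $\Psi$ be the total weight of all links, and $w(x)$ the weight of the links with end $x$. Then $w(x)\le2r$ and $\sum_xw(x)=2\Psi$.

A link created in the next transition consists of a path from a free point to the vertex of the head, the new edge, and an old link with end $b$. So the weight created is at most $\sum_{i\ge0}(\eta r)^{i+1}w(b)\le2\eta r\,w(b)$. Its mean is at most $4\eta r\Psi/F$.

The links with end $b$ are destroyed, and their mean weight is $2\Psi/F$. Put $B=S\setminus X$, so that $1\le|B|\le N+1$. Consider a link whose ends are at $v,v'\in X$. Apply Lemma \ref{lem:conduct} with $A=\{v,v'\}$, taking $R$ to be the unvisited edges at $v$ and $v'$. By \eqref{eq:flow}, the probability that $b$ is not an end of the link but the next head is, is at least
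\[
\frac{\kappa(A,X\setminus A)}F\ge\frac{c-\kappa(A,B)}F .
\]
The weighted sum of $\kappa(A,B)$ over these links is at most $2r\,\kappa(X,B)\le2r|B|$. The remaining links have an end in $B$, and total weight at most $2r^2|B|$. Thus
\[
\E^*[\Psi_{t+1}\mid\text{state }t]\le\Bigl(1-\frac{2+c-4\eta r}{F_t}\Bigr)\Psi_t+\frac{C(N_t+1)}{F_t},
\]
where $c$ does not depend on $\eta$. Take $\eta$ small. By \eqref{eq:N} and \eqref{eq:rec}, there is $c_0>0$ with $\E^*\Psi_t\le C(n\d_t^{1+c_0}+1)$.

\paragraph{Conclusion.}
A free point that is not $\om$-clean is an end of a link of length at most $\om$, or is within distance $\om$ of the head, or has a cycle in its ball. With Lemma \ref{lem:Gr}(iii), this gives
\[
\E^*U_t(\om)\le C^\om(n\d_t^{1+c_0}+1).
\]
This is the required bound up to the last time $t_1$ with $n\d_{t_1}^{1+c_0}\ge1$. At that time, $\E^*U_{t_1}(\om)\le C^\om$ and $F_{t_1}\ge n^c$.

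A clean point stays clean for as long as it is free, because no edge can be added to its ball. So for $t>t_1$, \eqref{eq:survive} gives
\[
\E^*U_t(\om)\le C^\om(F_t/F_{t_1})^{1/2}\le C^\om F_t\,n^{-c}\le C^\om F_t\d_t^{\,c},
\]
where the last step uses $\d_t\ge1/m$.\qed

\section{Phase one: Proof of Lemma \ref{lem:one}}\label{sec:early}

Fix $\d\in(0,1)$ and put $J=\lfloor m\log(1/\d)\rfloor$. In this section, constants may also depend on $\d$.

We run the exploration in \emph{rounds}, driven by independent pairs $(y_j,\xi_j)$. Here $y_j$ is a uniformly random point, and $\xi_j$ is an infinite sequence of independent uniform elements of $\{1,\dots,r!\}$. If $y_j$ is free, round $j$ performs one transition with $b=y_j$. Its successive choices among $k\le r$ ordered points are made by reading the entries of $\xi_j$ modulo $k$. The \emph{outcome} of the round is the pair formed, together with the number $d_j$ of steps taken. If $y_j$ is not free, the outcome is empty and $d_j=0$.

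Let $\sigma$ be the first round after which the exploration has halted or fewer than $\d rn/2$ points are unpaired. The waiting times between nonempty rounds are independent geometric variables with means $rn/F_t$. So w.h.p.\ under $\Prob$ we have $\sigma>J$, and the first $J$ rounds visit $(1-\d)m+o(n)$ edges. By \eqref{eq:sumD2}, $o(n)$ edges take $o(n)$ steps in this range. By \eqref{eq:sumD2} again, the rounds with $d_j>B$ take $O(n/B)$ steps in expectation on $\{\sigma>J\}$. It is therefore enough to prove that, for each fixed $B$,
\begin{equation}\label{eq:goal}
\frac1n\sum_{j\le J}\min(d_j,B)\ \text{ converges in $\Prob$-probability to a constant.}
\end{equation}

\subsection{Predicting a round}

We use regeneration, a familiar device for walks on trees, to predict an outcome from the last few rounds and an approximation of the visited graph.

Let $H$ be a partial pairing and $\Phi$ its set of unpaired points. A \emph{trial in $H$} runs through consecutive rounds and builds a tree. It starts at a single vertex $o$ carrying one point, the head. A round with $y_i\notin\Phi$ does nothing. In a round with $y_i\in\Phi$, we take a new \emph{copy} of the universal cover of the component of $v(y_i)$ in $H$. Each vertex of the copy carries the $r$ points of its image, paired or unpaired as in $H$. We pair the head with a lift of $y_i$ and proceed as in the exploration, using $\xi_i$, until a new head is chosen. The trial \emph{fails}, and ends, if the walk steps back to $o$.

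Given integers $L,R\ge1$, the \emph{prediction of round $j$ from $H$} is defined as follows. Start a trial in round $j-L$. After each failure, start a new trial in the next round. Stop after round $j$. Suppose that
\begin{itemize}
\item at most $R$ steps are taken in total, and $y_j\in\Phi$;
\item the trial containing round $j$ attached a copy before round $j$, and does not fail in round $j$.
\end{itemize}
Then the prediction is the outcome of round $j$ in this trial, projected to the original points. Otherwise the prediction is empty.

For partial pairings $H,H'$, let $\Delta(H,H')$ be the set of vertices having a point whose partner, or lack of one, differs between them.

\begin{lemma}\label{lem:predict}
Condition on the first $j-L-1$ rounds, and suppose that $\sigma>j-L-1$. Let $H$ be the partial pairing they produce, and let $H'$ be any partial pairing determined by them. The $\Prob^*$-probability that $j<\sigma$ and the prediction of round $j$ from $H'$ is wrong is at most
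\[
C\Bigl(e^{-cL}+\frac{L\,|\Delta(H,H')|}n+\frac LR\Bigr)+C_{L,R}\,\frac{1+\chi}n .
\]
Here $\chi$ is the number of vertices whose ball of radius $R+1$ in $H$ is not a tree, and $C,c$ do not depend on $L,R$.
\end{lemma}

\begin{proof}
We study the trials in $H$, at first without the limit of $R$ steps.

\emph{Drift.} Let $z$ be an earlier position of the walk in a trial. A step into a new copy increases the distance from $z$. Any other step decreases it with probability at most $1/r$. So this distance dominates a walk on the integers that moves up with probability $(r-1)/r$. In particular, whenever the walk leaves a vertex, it never returns with probability at least $\frac{r-2}{r-1}\ge\frac12$.

\emph{Failures.} By the drift, a trial fails with probability at most $1/2$, and fails at step $k$ with probability at most $e^{-ck}$. Let $Z$ be the number of rounds in a trial, with $Z=\infty$ if it never fails. A trial attaches at most one copy per step. The waiting times for $y_i\in\Phi$ are independent of the walk, and geometric with parameter at least $\d/2$. Hence $\E^*[e^{cZ};Z<\infty]\le3/4$ for some $c>0$.

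The probability that some trial fails in a round between $j-L/2$ and $j$ is therefore at most $\sum_{k\ge1}(3/4)^ke^{-cL/2}$. The probability that no $y_i$ with $j-L/2\le i<j$ lies in $\Phi$ is also $O(e^{-cL})$. So, except with probability $O(e^{-cL})$, the trial containing round $j$ attached a copy before round $j$ and does not fail in round $j$.

\emph{Visits.} The \emph{trace} of a copy is the sequence consisting of its entry vertex and the vertices subsequently reached along its own edges. Let $S$ be the set of vertices with a point in $\Phi$. On arriving at a vertex above $S$, the walk leaves the copy in the next step with probability at least $1/r$. It then never returns with probability at least $1/2$. If the trace continues, its next edge is uniform among the edges of the copy at the current vertex.

Thus the projected trace is dominated by a simple random walk on $H$ that is killed with probability $1/(2r)$ at each visit to $S$, and killed at once at an isolated vertex. Let $\Gamma$ be the Green function of this walk. Away from isolated vertices, it is reversible with respect to a measure with values in $[1,2r]$. Hence $\Gamma(y,x)\le2r\,\Gamma(x,y)$. Also $\sum_{y\in S}\Gamma(x,y)\le2r$. Since $y_i$ is uniform, the expected number of trace entries above a vertex set $\Delta$, for the copy attached in round $i$, is at most
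\[
\frac1n\sum_{y\in S}\sum_{x\in\Delta}\Gamma(y,x)\le\frac{4r^2|\Delta|}n .
\]

First let $\Delta$ be the set of all vertices. Each attaching edge is crossed at most twice in expectation, so the expected total number of steps is $O(L)$. It exceeds $R$ with probability $O(L/R)$. Next let $\Delta=\Delta(H,H')$. Except with probability $O(L|\Delta|/n)$, the trials visit no vertex above $\Delta$ and no $v(y_i)$ lies in $\Delta$. In that case the trials in $H$ and $H'$ agree, and give the same prediction.

\emph{Comparison with the exploration.} Call a round $i\in[j-L,j]$ \emph{bad} in either of two cases:
\begin{itemize}
\item the ball of radius $R+1$ around $v(y_i)$ in $H$ is not a tree;
\item $v(y_i)$ is within $H$-distance $2R+2$ of an earlier $y_{i'}$ with $i'\ge j-L$, or of a point that has been the true head since the end of round $j-L-1$.
\end{itemize}
As $y_i$ is independent of the past, some round is bad with probability at most $C_{L,R}(1+\chi)/n$.

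Suppose that no round is bad. Then $y_i$ is free in round $i$ exactly when $y_i\in\Phi$. The balls of radius $R+1$ around the vertices $v(y_i)$ are disjoint trees, and each is unchanged when its round begins. So, from the moment a trial attaches its first copy, the true walk makes the same moves as the trial, until the trial fails or exceeds $R$ steps. Outside the exceptional events above, the prediction is therefore correct.
\end{proof}

\subsection{A local approximation}

Fix a large integer $M$ and put $R=M$. Divide the $J$ rounds into $M$ consecutive \emph{epochs} of almost equal length. We build partial pairings $\hat H_0=\emptyset,\hat H_1,\dots,\hat H_M$.

In epoch $q$, predict every round from $\hat H_{q-1}$, using a parameter $L_q$ that is chosen below and does not depend on $n$. For the first $L_q$ rounds of the epoch, use the empty prediction. To form $\hat H_q$, add to $\hat H_{q-1}$ each predicted pair of distinct points that is disjoint from all other pairs predicted in that epoch. Let $\hat d_j$ be the predicted number of steps in round $j$.

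\paragraph{The predictions converge.}
Form an auxiliary graph on the $n$ vertices and the $J$ rounds. Join round $j$ to round $j+1$ by a directed edge, and join it to $v(y_j)$. Mark round $j$ with the index of $y_j$ at its vertex, the first $R+1$ entries of $\xi_j$, its epoch $q$, and whether it is among the first $L_q$ rounds of that epoch.

By induction on $q$, each prediction in epoch $q$, and the partner of each point in $\hat H_q$, is determined by a marked ball whose radius is bounded in terms of $M$. The same induction shows that paired points are at bounded distance in the auxiliary graph.

Expose such a ball around a random round. W.h.p.\ each new round leads to a new vertex. Each new vertex is joined to asymptotically independent Poisson numbers of further rounds, with mean $r\log(1/\d)/(2M)$ in each epoch. W.h.p.\ these rounds are far from each other and from the ends of the epochs. So the marked ball converges in law, and the balls around two independent rounds are asymptotically independent. By the first and second moments, $\frac1n\sum_j\min(\hat d_j,B)$ converges in probability to a constant depending on $M$ and $B$.

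\paragraph{Few predictions are wrong.}
Let $W_q$ be the number of wrong predictions in rounds $j<\sigma$ of the first $q$ epochs, and let $w_q=\limsup_n\E^*W_q/n$. Correctly predicted pairs are disjoint from each other. So a wrong prediction can omit one true pair, add one false pair, and block at most two true pairs. Consequently, while epoch $q$ is running and before $\sigma$, the true pairing $H$ satisfies
\[
|\Delta(H,\hat H_{q-1})|\le8W_{q-1}+2(J/M+1).
\]
Lemmas \ref{lem:predict} and \ref{lem:Gr}(iii) now give
\[
w_q\le w_{q-1}+\frac CM\Bigl(e^{-cL_q}+L_q\Bigl(w_{q-1}+\frac1M\Bigr)\Bigr).
\]

We conclude as in Osgood's uniqueness criterion for differential equations. For a large constant $C'$, put
\[
z_0=\frac1M,\qquad z_q=z_{q-1}\Bigl(1+\frac{C'}M\log\frac1{z_{q-1}}\Bigr),\qquad L_q=\Bigl\lceil\frac1c\log\frac1{z_{q-1}}\Bigr\rceil .
\]
Then $\log(1/z_q)\ge(1-C'/M)\log(1/z_{q-1})$. For large $M$, it follows that $z_q\le M^{-e^{-2C'}}\le1/e$ for all $q\le M$. Induction gives $w_q+1/M\le z_q$. Hence $w_M\to0$ as $M\to\infty$.

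On $\{\sigma>J\}$, the sums $\sum_j\min(d_j,B)$ and $\sum_j\min(\hat d_j,B)$ differ by at most $BW_M$. So the sequence in \eqref{eq:goal} is approximated arbitrarily well, in $\Prob$-probability, by sequences that converge to constants. These constants satisfy the Cauchy criterion as $M\to\infty$, and \eqref{eq:goal} follows.\qed

\section{Even degree: Proof of Theorem \ref{thm:even}}\label{sec:even}

Let $r\ge4$ be even. In every state exactly one vertex, the \emph{anchor}, has an odd number of free points. Indeed, parities change only when $b$ is the last free point of the anchor, and then the vertex of the next head becomes the anchor. Only in this case can $D_{t+1}$ be positive, and this case has probability at most $C/F_t$.

Fix a large $K$, and let $T'$ be the number of steps taken before state $m-K$. By Lemma \ref{lem:hit}(ii),
\begin{equation}\label{eq:evenearly}
\E|T'-m|\le K+Cn\sum_{\ell\ge K}\frac{\log(2\ell)}{\ell^2}\le K+\frac{Cn\log K}K .
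\end{equation}

\paragraph{The last vertices are far apart.}
Let $\om=\lceil\sqrt{\log n}\rceil$. Call a vertex with at least two free points \emph{clean} if its ball of radius $2\om+1$ in $H_t$ is a tree containing exactly two unpaired points. We show that w.h.p.\ all vertices with at least two free points are clean in state $m-K$.

We keep the conventions of Section \ref{sec:sizes}, and note that \eqref{eq:Y} still holds. A link is now a path of length $k\ge1$ in $H_t$ with two specified free points at each end. Its weight is $\eta^k$, and $\Psi$ is the total weight.

The choice of $b$ destroys mean weight $4\Psi/F$. Suppose that $v(b)$ has exactly two free points. Then the part of any new link beyond the new edge is an old link containing $b$. So the weight created is at most $2\eta r^2$ times the weight of the old links containing $b$. Every other choice of $b$ creates weight $O(1)$, and these choices have total probability at most $r(Y+1)/F$. For small $\eta$, $\E^*\Psi_t$ therefore satisfies \eqref{eq:rec} with $c_1=1$ and $c_2=1/2$. Hence $\E^*\Psi_t=O(n\d_t^{5/4}+1)$.

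A vertex with at least two free points that is not clean has three or more free points, or ends a link of length at most $2\om+1$, or has the head, the anchor or a cycle in its ball. When $F_t$ is of order $n^{1/5}$, the expected number of such vertices is thus at most $C^\om=n^{o(1)}$. A clean vertex stays clean while it has two free points. By \eqref{eq:survive} with $j=2$, the expected number in state $m-K$ is $O(C^\om Kn^{-1/5})=o(1)$.

\paragraph{The last edges form cycles.}
W.h.p.\ the unpaired points in state $m-K$ are thus the head, one point at the anchor, and two points at each of $K-1$ clean vertices. Regard the first two points as a single vertex. Under $\Prob^*$, the remaining pairing is then the $2$-regular configuration model on $K$ vertices. It consists of a path from the head to the anchor and, for each $k\ge1$, some number $Z_k$ of cycles of length $k$.

As $K\to\infty$, any finitely many of the $Z_k$ converge to independent Poisson variables with means $1/(2k)$ \cite{bollobas}. Also
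\[
\E^*Z_k\le\frac1{2k}\prod_{i=1}^k\frac{2i}{2i-1}\le1 .
\]
The path has at least two interior vertices with probability $1-O(1/K)$. When it does, $G$ is simple if and only if $H_{m-K}$ is simple and $Z_1=Z_2=0$. So passing from $\Prob^*$ to $\Prob$ conditions the $Z_k$ on $Z_1=Z_2=0$, up to a total variation error $O(1/K)+o(1)$.

\paragraph{Hitting the cycles.}
The walk first follows the path to the anchor. From then on, whenever it meets an unvisited cycle, it goes round the cycle and returns to the same vertex. Deleting these at most $K$ steps leaves a simple random walk from the anchor.

The $\om$-neighbourhood of each cycle consists of the cycle with trees attached, and contains no other vertex of $S_{m-K}$. If these trees were infinite, a walk on the cycle would leave it forever at the next step with probability $\frac{r-2}r\cdot\frac{r-2}{r-1}$. So Lemma \ref{lem:exp} applies to any union $A$ of the cycles, with $B$ consisting of the anchor and $\rho'=r(r-1)/(r-2)^2$. It gives $\Prob_G(\tau_A>xn)\to q^{|A|}$.

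By inclusion--exclusion, all cycles are hit within $xn$ steps with probability $\prod_k(1-q^k)^{Z_k}+o(1)$. Take expectations and let $K\to\infty$, using $\E Z_k=O(1)$ to discard large $k$. The limit is
\[
\exp\Bigl\{-\sum_{k\ge3}\frac{q^k}{2k}\Bigr\}=\sqrt{1-q}\;e^{q/2+q^2/4}.
\]
This is continuous in $x$, so \eqref{eq:evenearly} completes the proof.\qed

\end{document}
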